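\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\src}{\mathit{src}}
\newcommand{\tgt}{\mathit{tgt}}
\newcommand{\en}{\mathit{en}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ep}{\sim_{\mathit{ep}}}
\newcommand{\pre}[1]{{\overset{#1}{\to}}}
\newcommand{\sig}{\hat{\;\,}}
\newcommand{\defis}{\overset{\mathrm{def}}{=}}

\title{Enabling Preserving Bisimilarity is a Congruence:\\ A Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
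\maketitle

\begin{abstract}
Van Glabbeek, H\"ofner and Wang showed that enabling preserving bisimilarity preserves justness and is a congruence for an extension of CCS with broadcasts and signals. The existing congruence proofs either treat the operators one by one, with nested case distinctions, or first develop a rule format. We give a short, self-contained proof in which one bisimulation argument serves all operators. It rests on the fact that the successor relation of a composite process depends monotonically on those of its components.
\end{abstract}

\section{Introduction}

Compositional verification replaces the components of a system by simpler, equivalent ones. For this to be sound, the equivalence has to preserve the properties of interest, and it has to be a congruence. Strong bisimilarity misses the first requirement when liveness properties are verified under \emph{justness}~\cite{GH19}, the assumption that an enabled non-blocking transition does not remain undisturbed forever.

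\begin{example}[after \cite{GHW21}]
Let $X\defis a.X$ and $Y\defis a.Y+c.X$, with $c$ non-blocking. The processes $X|c.\mathbf 0$ and $Y$ are strongly bisimilar. In the first, no $a$-transition interferes with $c$, so every just run contains $c$. In the second, each $a$-transition resolves a choice against $c$, and repeating $a$ forever is just.\hfill$\lrcorner$
\end{example}

Van Glabbeek, H\"ofner and Wang~\cite{GHW21} therefore introduced \emph{enabling preserving bisimilarity} (ep-bisimilarity). Their main result is that it preserves justness, and that it is a congruence for all operators of ABCdE, an extension of CCS with broadcast communication and signals. The first half has a short proof. The work lies in the second half, where an ep-bisimulation is constructed for each operator. For choice and parallel composition it is checked by distinguishing the forms of two transitions: one that is executed, and one whose successors are to be matched. A later proof~\cite{GHW23} goes through a general rule format.

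We prove both halves from the definitions (Theorems~\ref{thm:just} and~\ref{thm:cong}), and simplify the second. Instead of asking what the successors of a composite transition look like, we take \emph{any} transition of the target state and match its components one at a time. This can be done so that every successor statement that holds for a component also holds for its match (Lemma~\ref{lem:match}). The clauses defining successors use such statements only positively, so whichever clause applied before applies again (Lemma~\ref{lem:mono}). The bisimulation argument never needs to know which clause this is, or even which operator is under consideration.

\section{Transition Systems with Successors and Idle Steps}

The first two definitions are those of~\cite{GHW21}.

\begin{definition}[LTSS]
A \emph{labelled transition system with successors} consists of disjoint sets $S$ of states and $\Tr$ of transitions, functions $\src,\tgt:\Tr\to S$ and $\ell:\Tr\to\mathcal L$, and a ternary relation $t\leadsto_v t'$ on $\Tr$ that implies $\src(t)=\src(v)$ and $\src(t')=\tgt(v)$. We write $\en(p)$ for the set of transitions with source $p$.
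\end{definition}

One reads $t\leadsto_v t'$ as saying that $v$ does not interfere with $t$, and that $t'$ is a form in which $t$ is available after $v$. A \emph{path} is a sequence $p_0\,v_0\,p_1\,v_1\dots$, infinite or ending in a state, with $v_i\in\en(p_i)$ and $\tgt(v_i)=p_{i+1}$.

\begin{definition}[Justness]
Let $B\subseteq\mathcal L$. A path $p_0\,v_0\,p_1\,v_1\dots$ \emph{neglects} $t\in\en(p_i)$ from position $i$ if $\ell(t)\notin B$, there is no $t'$ with $t\leadsto_t t'$, and for each position $k\geq i$ of the path there is a chain
\[
t=t_i\leadsto_{v_i}t_{i+1}\leadsto_{v_{i+1}}\dots\leadsto_{v_{k-1}}t_k .
\]
The path is \emph{$B$-just} if it neglects no transition from any position.
\end{definition}

It will pay to treat a component that stands still like one that moves.

\begin{definition}[Steps]\label{df:steps}
A \emph{step} is a transition or a state. A state $p$, seen as a step, is called \emph{idle}; it has $\src(p)=\tgt(p)=p$ and a fresh label $\ell(p)=*$. A \emph{step of $p$} is a step with source $p$. We extend $\leadsto$ to steps by adding
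\[
t\leadsto_p t\qquad\text{and}\qquad p\leadsto_t\tgt(t)
\]
for all states $p$ and all steps $t$ of $p$.
\end{definition}

Idle steps are only a notational device. The sets $\en(p)$, as well as paths, justness and ep-bisimulations, refer to transitions alone.

\section{Enabling Preserving Bisimilarity}

Throughout this section we fix an arbitrary LTSS.

\begin{definition}[Ep-bisimilarity \cite{GHW21}]\label{df:ep}
An \emph{ep-bisimulation} is a set $\R$ of triples $(p,q,R)$, with $p,q\in S$, each of which satisfies the following.
\begin{enumerate}
\item $R$ is a relation with domain $\en(p)$ and range $\en(q)$, and $t\mathrel R u$ implies $\ell(t)=\ell(u)$.
\item Whenever $v\mathrel R w$, there is a triple $(\tgt(v),\tgt(w),R')\in\R$ such that for all $t\mathrel R u$:
\begin{enumerate}
\item if $t\leadsto_v t'$, then $u\leadsto_w u'$ for some $u'$ with $t'\mathrel{R'}u'$;
\item if $u\leadsto_w u'$, then $t\leadsto_v t'$ for some $t'$ with $t'\mathrel{R'}u'$.
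\end{enumerate}
\end{enumerate}
We write $p\ep q$ if some ep-bisimulation contains a triple $(p,q,R)$. Paths $p_0\,v_0\,p_1\dots$ and $q_0\,w_0\,q_1\dots$ of equal length are \emph{ep-bisimilar} if some ep-bisimulation contains triples $(p_i,q_i,R_i)$ such that, at each non-final position $i$, we have $v_i\mathrel{R_i}w_i$, and Items 2a and 2b hold with $R_i,v_i,w_i,R_{i+1}$ in place of $R,v,w,R'$.
\end{definition}

Clearly, a union of ep-bisimulations is an ep-bisimulation. Moreover, if $p\ep q$ then every path from $p$ is ep-bisimilar to a path from $q$: successively choose $w_i$ by Item~1 and $R_{i+1}$ by Item~2. The next two proofs are in essence those of~\cite{GHW21}.

\begin{proposition}\label{pr:equiv}
$\ep$ is an equivalence relation.
\end{proposition}
\begin{proof}
The triples $(p,p,\mathit{Id}_{\en(p)})$ form an ep-bisimulation, and Definition~\ref{df:ep} is symmetric. For transitivity, take all triples $(p,r,R_1;R_2)$ such that $(p,q,R_1)$ and $(q,r,R_2)$ occur in ep-bisimulations. Item~1 is preserved by relational composition. Given $v\mathrel{R_1}w\mathrel{R_2}x$, let $R_1'$ and $R_2'$ be supplied by Item~2. Applying Item 2a, respectively 2b, twice shows that $R_1';R_2'$ is as required for $v$ and $x$.
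\end{proof}

\begin{theorem}[Preservation of Justness]\label{thm:just}
If $\pi$ and $\pi'$ are ep-bisimilar paths and $B\subseteq\mathcal L$, then $\pi$ is $B$-just iff $\pi'$ is.
\end{theorem}
\begin{proof}
In the notation of Definition~\ref{df:ep}, let $\pi$ neglect $t$ from position $i$, and pick $u$ with $t\mathrel{R_i}u$. Then $\ell(u)=\ell(t)\notin B$. If $u\leadsto_u u'$, then Item~2b with $v:=t$ and $w:=u$ would give some $t\leadsto_t t'$, which is excluded. Link by link, Item~2a turns a chain $t=t_i\leadsto_{v_i}\dots\leadsto_{v_{k-1}}t_k$ into a chain $u=u_i\leadsto_{w_i}\dots\leadsto_{w_{k-1}}u_k$ with $t_j\mathrel{R_j}u_j$. So $\pi'$ neglects $u$ from position $i$. The converse is symmetric.
\end{proof}

For the congruence proof we merge Items 1 and 2 into one property. It concerns all triples that could be in the successor relation, whether or not they are.

\begin{definition}[Candidates]
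A \emph{candidate} is a triple $(t,v,t')$ of steps with $\src(t)=\src(v)$ and $\src(t')=\tgt(v)$. For two candidates we write $(t,v,t')\sqsubseteq(u,w,u')$ if their labels agree componentwise and
\[
t\leadsto_v t'\quad\text{implies}\quad u\leadsto_w u' .
\]
\end{definition}

For a triple $(p,q,R)$ in an ep-bisimulation put $\overline R:=R\cup\{(p,q)\}$; the states $p$ and $q$ will be clear from the context. By Item~1, $\overline R$ preserves labels and relates each step of $p$ to a step of $q$, and vice versa.

\begin{lemma}[Matching]\label{lem:match}
Let $\R$ be an ep-bisimulation, $(p,q,R)\in\R$ and $v\mathrel{\overline R}w$. There is a triple $(\tgt(v),\tgt(w),R')\in\R$ such that for all $t\mathrel{\overline R}u$:
\begin{enumerate}
\item[(a)] for each step $t'$ of $\tgt(v)$ there is a $u'$ with $t'\mathrel{\overline{R'}}u'$ and $(t,v,t')\sqsubseteq(u,w,u')$;
\item[(b)] for each step $u'$ of $\tgt(w)$ there is a $t'$ with $t'\mathrel{\overline{R'}}u'$ and $(u,w,u')\sqsubseteq(t,v,t')$.
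\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ and $w$ are idle take $R':=R$; otherwise take $R'$ from Item~2. By symmetry we need only prove (a). If $t\leadsto_v t'$ is false, any $u'$ with $t'\mathrel{\overline{R'}}u'$ will do. If it is true and $t,v$ are transitions, Item~2a supplies $u'$. Otherwise it stems from Definition~\ref{df:steps}: either $v$ is idle and $t'=t$, and we take $u':=u$; or $t$ is idle and $t'=\tgt(v)$, and we take $u':=\tgt(w)$.
\end{proof}

\section{Ep-bisimilarity in Process Algebra}

We now recall the LTSS of ABCdE from~\cite{GHW21}. Along the way we record one property of its transitions and one of its successor relation. The congruence proof uses nothing else about the language.

\subsection{The Algebra ABCdE and its Transitions}

Fix sets $\mathcal C$ of handshake names, $\mathcal B$ of broadcast names and $\mathcal S$ of signals. The set $\mathcal N:=\mathcal C\cup\bar{\mathcal C}\cup\mathcal S\cup\bar{\mathcal S}$ carries a complementation with $\bar{\bar c}=c$. The labels are $\tau$, the elements of $\mathcal N$, and $b!$, $b?$ and $b{:}$ for $b\in\mathcal B$. Discards $b{:}$ and emissions $\bar s\in\bar{\mathcal S}$ are called \emph{passive}. All other labels are \emph{active}, and form the set $\Act$. A transition is active or passive according to its label. Processes have the forms
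\[
\mathbf 0\qquad A\qquad \alpha.P\qquad P+Q\qquad P|Q\qquad P\backslash L\qquad P[f]\qquad P\sig s .
\]
Here $A$ is an agent identifier with a guarded defining equation $A\defis P$, and $\alpha\in\Act$, $L\subseteq\mathcal C\cup\mathcal S$ and $s\in\mathcal S$. A relabelling $f$ maps each of $\mathcal C$, $\mathcal B$ and $\mathcal S$ into itself, and is extended by $f(\bar c)=\overline{f(c)}$, $f(\tau)=\tau$ and $f(b\sharp)=f(b)\sharp$ for $\sharp\in\{!,?,{:}\}$.

The states of the LTSS are the processes. Its transitions are the derivations generated by Table~\ref{tab:sos}, which we identify with their names. In particular, $t+P$ and $P+t$ are different transitions, as they are in~\cite{GHW21,GHW23}.

\begin{table}[ht]
\caption{The transitions of ABCdE. Here $t$ is a transition from $P$ to $P'$, and $u$ one from $Q$ to $Q'$. The maximum refers to the order ${:}<{?}<{!}$.}\label{tab:sos}
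\small
\[
\begin{array}{l|l|l|l|l}
\text{source}&\text{name}&\text{condition}&\text{label}&\text{target}\\\hline
\mathbf 0&b{:}\mathbf 0&&b{:}&\mathbf 0\\\hline
A\quad(A\defis P)&A{:}t&t\text{ active}&\ell(t)&P'\\
&A{:}t&t\text{ passive}&\ell(t)&A\\\hline
\alpha.P&\pre\alpha P&&\alpha&P\\
&b{:}\alpha.P&\alpha\neq b?&b{:}&\alpha.P\\\hline
P+Q&t+Q&t\text{ active}&\ell(t)&P'\\
&P+u&u\text{ active}&\ell(u)&Q'\\
&t+Q&\ell(t)\in\bar{\mathcal S}&\ell(t)&P'+Q\\
&P+u&\ell(u)\in\bar{\mathcal S}&\ell(u)&P+Q'\\
&t+u&\ell(t)=\ell(u)=b{:}&b{:}&P'+Q'\\\hline
P|Q&t|Q&\ell(t)\in\mathcal N\cup\{\tau\}&\ell(t)&P'|Q\\
&P|u&\ell(u)\in\mathcal N\cup\{\tau\}&\ell(u)&P|Q'\\
&t|u&\ell(t)=c\in\mathcal N,\ \ell(u)=\bar c&\tau&P'|Q'\\
&t|u&\ell(t)=b\sharp_1,\ \ell(u)=b\sharp_2,\ (\sharp_1,\sharp_2)\neq(!,!)&b\max(\sharp_1,\sharp_2)&P'|Q'\\\hline
P\backslash L&t\backslash L&\ell(t)\notin L\cup\bar L&\ell(t)&P'\backslash L\\\hline
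P[f]&t[f]&&f(\ell(t))&P'[f]\\\hline
P\sig s&P^{\to s}&&\bar s&P\sig s\\
&t\sig s&t\text{ active}&\ell(t)&P'\\
&t\sig s&t\text{ passive}&\ell(t)&P'\sig s
\end{array}
\]
\end{table}

The \emph{proper operators} are prefixing, choice, parallel composition, restriction, relabelling and signalling. Some of them vanish when a transition is taken. We therefore also count the projections $\pr_i(P_1,\dots,P_n):=P_i$, for $n\in\{1,2\}$, as \emph{operators}.

A \emph{rule} $\rho$ for a proper operator is one of its rows in Table~\ref{tab:sos}, with all labels fixed. Reading the processes in a name as idle steps, we write that name as $\rho(\vec t\,)$, where $\vec t$ has one step for each argument of the operator. For instance, $t+Q$ has the form $\rho(t,Q)$, and $\pre\alpha P$ has the form $\rho(P)$. The name determines both $\rho$ and $\vec t$. The tuple of labels that $\rho$ prescribes for $\vec t$ is the \emph{type} of $\rho$. The projection $\pr_i$ gets a rule $\rho(\vec t\,):=t_i$ for each $a\in\mathcal L$; its type has $a$ in position $i$ and $*$ elsewhere. We apply $\src$ and $\tgt$ to tuples componentwise.

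\begin{observation}\label{obs:rules}
Each rule $\rho$ for an operator $g$ has a label $a$ and an operator $g_\rho$ such that, for \emph{every} tuple $\vec t$ of steps of the type of $\rho$, we have a transition
\[
\rho(\vec t\,):\quad g(\src(\vec t\,))\xrightarrow{\ a\ }g_\rho(\tgt(\vec t\,)).
\]
Every transition in $\en(g(\vec P))$ is of this form, with $\src(\vec t\,)=\vec P$.
\end{observation}

Indeed, the conditions in Table~\ref{tab:sos} mention only labels. The operator $g_\rho$ is a projection for the active transitions of prefixing, choice and signalling, and equals $g$ in all other cases.

\subsection{Successors}

\begin{definition}[Successor Relation \cite{GHW21}]\label{df:succ}
The relation $\leadsto$ on transitions is the least one closed under the clauses below, which are numbered as in~\cite{GHW21}. In these clauses $t,v\in\en(P)$ and $u,w\in\en(Q)$, whereas $t'\in\en(P')$ and $u'\in\en(Q')$ with $P'=\tgt(v)$ and $Q'=\tgt(w)$. A clause applies only if the transitions it names exist. In Clauses 3--6 and 11, $v$ and $w$ must be active.\footnote{In Clauses 3--6, \cite{GHW21} merely excludes emissions. This is the same condition, as $v+Q$ and $P+w$ do not exist when $v$ and $w$ are discards.}
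\begin{enumerate}
\item[1.] $t\leadsto_v t$ if $v$ is passive.
\item[2.] $\pre{b?}P\leadsto_{\pre{b?}P}t$ and $b{:}\alpha.P\leadsto_{\pre\alpha P}t$ if $\ell(t)\in\{b?,b{:}\}$.
\item[3.] $t+Q\leadsto_{v+Q}t'$ and $t+u\leadsto_{v+Q}t'$ if $t\leadsto_v t'$.
\item[4.] $P+u\leadsto_{P+w}u'$ and $t+u\leadsto_{P+w}u'$ if $u\leadsto_w u'$.
\item[5.] $t+Q\leadsto_{P+w}u'$ if $\ell(t)=b?$ and $\ell(u')\in\{b?,b{:}\}$.
\item[6.] $P+u\leadsto_{v+Q}t'$ if $\ell(u)=b?$ and $\ell(t')\in\{b?,b{:}\}$.
\item[7--10.] $\chi\leadsto_\zeta\chi'$ for each entry $\chi'$ of the following array. An entry containing $t'$ has the premise $t\leadsto_v t'$, and an entry containing $u'$ has the premise $u\leadsto_w u'$.
\[
\begin{array}{c|ccc}
&\zeta=v|Q&\zeta=P|w&\zeta=v|w\\\hline
\chi=t|Q&t'|Q&t|Q'&t'|Q'\\
\chi=P|u&P'|u&P|u'&P'|u'\\
\chi=t|u&t'|u&t|u'&t'|u'
\end{array}
\]
\item[11.] $t\backslash L\leadsto_{v\backslash L}t'\backslash L$, \ $t[f]\leadsto_{v[f]}t'[f]$, \ $A{:}t\leadsto_{A{:}v}t'$ and $t\sig s\leadsto_{v\sig s}t'$ if $t\leadsto_v t'$.
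\end{enumerate}
\end{definition}

By Definition~\ref{df:steps}, the nine entries of the array are exactly the instances of one clause, whose variables range over steps:
\begin{equation}\label{eq:par}
t_1|t_2\leadsto_{v_1|v_2}t_1'|t_2'\qquad\text{if}\quad t_1\leadsto_{v_1}t_1'\ \text{ and }\ t_2\leadsto_{v_2}t_2'.
\end{equation}
Apart from constraints on sources and labels, only Clause~1 now demands something other than a successor statement, namely that two transitions be equal. The next lemma expresses this equality by successor statements as well.

\begin{lemma}\label{lem:passive}
Let $v$ be passive or idle. Then $\tgt(v)=\src(v)$, and for each step $t$ of $\src(v)$ we have $t\leadsto_v t'$ iff $t'=t$.
\end{lemma}
\begin{proof}
For idle $v$ this is Definition~\ref{df:steps}. For passive $v$ we use structural induction, noting that the arguments of a passive transition are passive or idle. The first claim can then be read off Table~\ref{tab:sos}, and it implies the second for idle $t$. If $t$ is a transition, `if' is Clause~1. The only other clause that admits a passive subscript is~\eqref{eq:par}, and there the induction hypothesis gives $t'=t$.
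\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\rho,\sigma$ be rules for an operator $g$, let $\rho'$ be a rule for $g_\sigma$, and let $\vec t,\vec v,\vec t\,'$ have the types of $\rho,\sigma,\rho'$. If $(t_i,v_i,t_i')\sqsubseteq(u_i,w_i,u_i')$ for all $i$, then
\[
\rho(\vec t\,)\leadsto_{\sigma(\vec v)}\rho'(\vec t\,')\qquad\text{implies}\qquad\rho(\vec u)\leadsto_{\sigma(\vec w)}\rho'(\vec u\,').
\]
\end{lemma}
\begin{proof}
By Observation~\ref{obs:rules}, the three transitions on the right exist, form a candidate, and have the same labels as those on the left. If $g=\pr_i$, the claim is the hypothesis for $i$. So let $g$ be proper. We show that the clause yielding the left-hand statement also yields the right-hand one.

For Clauses 2--11, the variables of the clause stand for the arguments $t_i,v_i,t_i'$. Its requirements on sources hold whenever these triples are candidates. Its requirements on forms and labels depend only on $\rho,\sigma,\rho'$. All that remains are premises $t_i\leadsto_{v_i}t_i'$, for the following indices $i$:
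\[
\begin{array}{l|cccccccc}
\text{clause}&2&3&4&5&6&\text{7--10, as \eqref{eq:par}}&11\ (\backslash L,[f])&11\ (\sig s)\\\hline
g_\sigma&\pr_1&\pr_1&\pr_2&\pr_2&\pr_1&g&g&\pr_1\\
\text{indices}&\text{none}&1&2&\text{none}&\text{none}&1,2&1&1
\end{array}
\]
By hypothesis, each such premise implies $u_i\leadsto_{w_i}u_i'$.

For Clause~1, $\sigma(\vec v)$ is passive, so $g_\sigma=g$, and all $v_i$ and $w_i$ are passive or idle. The clause requires $\rho'=\rho$ and $t_i'=t_i$ for all $i$. By Lemma~\ref{lem:passive} and the hypothesis,
\[
t_i'=t_i\quad\Rightarrow\quad t_i\leadsto_{v_i}t_i'\quad\Rightarrow\quad u_i\leadsto_{w_i}u_i'\quad\Rightarrow\quad u_i'=u_i.\qedhere
\]
\end{proof}

\subsection{Congruence}

\begin{theorem}[Congruence]\label{thm:cong}
For every operator $g$ of ABCdE, if $P_i\ep Q_i$ for all $i$ then $g(\vec P)\ep g(\vec Q)$. Hence, by Proposition~\ref{pr:equiv}, $\ep$ is a congruence.
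\end{theorem}
\begin{proof}
Let $\R$ be the union of all ep-bisimulations. For any operator $g$, projections included, and any triples $(P_i,Q_i,R_i)\in\R$, one for each argument of $g$, put
\[
g(\vec R):=\{(\rho(\vec t\,),\rho(\vec u))\mid \rho\text{ is a rule for }g,\ \vec t\text{ has the type of }\rho,\text{ and }t_i\mathrel{\overline{R_i}}u_i\text{ for all }i\}.
\]
As the $\overline{R_i}$ preserve labels, $\vec u$ has the type of $\rho$ too. We show that the set $\mathcal G$ of all triples $(g(\vec P),g(\vec Q),g(\vec R))$ is an ep-bisimulation.

Item~1 follows from Observation~\ref{obs:rules}, since $\overline{R_i}$ relates each step of $P_i$ to a step of $Q_i$, and vice versa.

For Item~2, take a pair $(\sigma(\vec v),\sigma(\vec w))\in g(\vec R)$, where $v_i\mathrel{\overline{R_i}}w_i$. Lemma~\ref{lem:match} provides triples $(\tgt(v_i),\tgt(w_i),R_i')\in\R$. By Observation~\ref{obs:rules},
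\[
\bigl(\tgt(\sigma(\vec v)),\,\tgt(\sigma(\vec w)),\,g_\sigma(\vec R')\bigr)
=\bigl(g_\sigma(\tgt(\vec v)),\,g_\sigma(\tgt(\vec w)),\,g_\sigma(\vec R')\bigr)\in\mathcal G .
\]
Now take $(\rho(\vec t\,),\rho(\vec u))\in g(\vec R)$, where $t_i\mathrel{\overline{R_i}}u_i$, and suppose $\rho(\vec t\,)\leadsto_{\sigma(\vec v)}\chi$. The source of $\chi$ is $g_\sigma(\tgt(\vec v))$, so $\chi=\rho'(\vec t\,')$ for a rule $\rho'$ for $g_\sigma$ and steps $t_i'$ of $\tgt(v_i)$. By Lemma~\ref{lem:match}(a) there are steps $u_i'$ with
\[
t_i'\mathrel{\overline{R_i'}}u_i'\qquad\text{and}\qquad(t_i,v_i,t_i')\sqsubseteq(u_i,w_i,u_i').
\]
The first property gives $(\chi,\rho'(\vec u\,'))\in g_\sigma(\vec R')$. By Lemma~\ref{lem:mono}, the second gives $\rho(\vec u)\leadsto_{\sigma(\vec w)}\rho'(\vec u\,')$. This proves Item~2a. Item~2b follows in the same way from Lemma~\ref{lem:match}(b).
\end{proof}

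\section{A Failed Weakening of Monotonicity}

The proof of Theorem~\ref{thm:cong} applies unchanged to any collection of operators, on any LTSS, that satisfies Observation~\ref{obs:rules} and Lemma~\ref{lem:mono}. It would not suffice that the successor statements of a composite be merely \emph{determined} by those of its components.

\begin{example}
Take equally labelled transitions $t:p\to p'$, \ $t_1,t_2:p'\to z$, \ $u:q\to q'$ and $u_1:q'\to z$, with $t\leadsto_t t_1$ and $u\leadsto_u u_1$ as the only successor statements. The triples
\[
(p,q,\{(t,u)\}),\qquad(p',q',\{(t_1,u_1),(t_2,u_1)\}),\qquad(z,z,\emptyset)
\]
show that $p\ep q$. Add a disjoint copy of this system, in which a candidate consisting of transitions is in $\leadsto$ iff its original is not. Let $g$ swap each state with its copy. Then $g$ has rules as in Observation~\ref{obs:rules}. In the copy, however, $t$ has a successor after $t$, whereas $u$ has none after $u$. So $g(p)\not\ep g(q)$.\hfill$\lrcorner$
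\end{example}

\section{Related Work}

Theorems~\ref{thm:just} and~\ref{thm:cong} are due to van Glabbeek, H\"ofner and Wang~\cite{GHW21}. Their proof of the latter, in Appendix~A of that paper, consists of six propositions, each proved by structural induction. For prefixing, choice, parallel composition and restriction it writes out the relations that we denote by $g(\vec R)$. The difference lies in how these relations are verified. There, Item~2 splits into seven cases for choice and nine for parallel composition, some of them symmetric, and a matching successor is constructed separately in each. The checks for the other four operators are only indicated. Here one construction of the match covers all six operators. Projections remove the inductive definition of the bisimulation, and the only inspection left is to read off the premises of the clauses in Lemma~\ref{lem:mono}.

In~\cite{GHW23} the same authors extend the De Simone format~\cite{dS85} to successor rules. The insight that these rules need only premises $t_i\leadsto_{v_i}t_i'$, at most one per argument, is built into their format, and Lemma~\ref{lem:mono} is a semantic counterpart of it. Their development rests on a syntax of transition expressions and open transitions, and distinguishes several ways in which a variable may occur in the conclusion of a successor rule. The preorder $\sqsubseteq$ and Lemma~\ref{lem:match} make this apparatus unnecessary for Theorem~\ref{thm:cong}. On the other hand, \cite{GHW23} covers all languages in its format and yields lean congruence for a recursion construct. Those results go beyond~\cite{GHW21}, and we do not reprove them.

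Our auxiliary devices are classical. Idling as a means to present parallel composition as a product appears in Winskel's work~\cite{Wi84}. The two laws of Definition~\ref{df:steps} are those for residuals of identity transitions in Stark's concurrent transition systems~\cite{St89}. Observation~\ref{obs:rules} treats an operator as a transducer of possibly idle actions, in the manner of Larsen and Liu~\cite{LX90}.

\section{Conclusion and Future Work}

We have derived the congruence property of ep-bisimilarity from two facts: an ep-bisimulation matches each candidate with one above it in the preorder $\sqsubseteq$, and the operators of ABCdE are monotone for this preorder. The first fact holds in every LTSS, and the second does not mention bisimulations. It would be interesting to know whether the same separation shortens the treatment of recursion in~\cite{GHW23}, and whether it extends to variants of ep-bisimilarity that abstract from internal actions.

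\end{document}
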